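\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\boldsymbol\iota}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}~{\em (#2)}\ }
\newcommand{\pf}{\smallskip\noindent{\em Proof:}\ }
\newcommand{\eop}{\hspace*{\fill}\rule{1.5ex}{1.5ex}\medskip}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{On Rate-Limited Secret Key Agreement from Gauss--Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by key generation in networks of sensors, we study secret
key agreement among many terminals whose public discussion has a
limited total rate. The tradeoff between key rate and discussion
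rate is open for general sources. We determine it for every scalar
Gauss--Markov chain, for any number of terminals and at every rate,
when the terminals may randomize and interact without restriction.
The least discussion rate needed for a given key rate is the value
of a convex program with one real variable per terminal. The
converse rests on a new extremal inequality: the Courtade--Jiao
inequality for a Gaussian pair remains true for the two ends of a
chain when all the intermediate terminals join the discussion. It
follows that every interactive transcript is dominated by a set of
independent Gaussian test channels. These test channels are realized
by a pipelined scheme in which relays announce modulo-two sums of
hashes. We also obtain a closed form for a four-terminal system in
which one speaker is not enough, a zero-sum game formula for the key
generated per bit of discussion, and the minimum sum-rate for
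distributed coding of the chain under logarithmic loss.
\end{abstract}

\section{Introduction}

Terminals that observe correlated sources can create a secret key by
talking over a public channel. This model was introduced by Maurer
\cite{Maurer} and by Ahlswede and Csisz\'ar \cite{AC}. When the
eavesdropper sees only the discussion and the discussion is free, the
largest key rate for any number of terminals was found by Csisz\'ar
and Narayan \cite{CN04}, and extended to Gaussian sources in
\cite{NN}. For a Markov chain it is the smallest mutual information
between neighbors. In the Gaussian case this rate is approached only
as the discussion rate grows without bound. The operationally
relevant quantity is therefore the whole tradeoff between the two
rates.

Much less is known about this tradeoff. For two terminals and one-way
discussion it was found in \cite{CN00}, and evaluated for Gaussian
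sources by Watanabe and Oohama \cite{WO}. For two interacting
terminals, the characterizations of Tyagi \cite{Tyagi} and of Liu,
Cuff and Verd\'u \cite{LCV} use one auxiliary random variable per
round, and so are not finite formulas when the number of rounds is
unlimited. For more terminals there are general bounds
\cite{MKS,CMKZ}. The exact solutions that we know of concern sources
built from independent pieces shared by groups of terminals, such as
pairwise independent networks \cite{CMKZ}. Two obstacles stand in the
way for noisy sources. A converse must cover arbitrarily many rounds
among arbitrarily many speakers. A code must make each public bit
useful at once to listeners with different side information.

The goal of this work is to overcome both obstacles for Gauss--Markov
chains. Our main result (Theorem~3) is a finite-dimensional formula
for the tradeoff. It holds for all chain lengths, correlations and
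rates.

The converse builds on an inequality of Courtade and Jiao \cite{CJ},
which is a case of Courtade's strong entropy power inequality
\cite{Courtade} and gives a short proof of the two-encoder Gaussian
source coding theorem \cite{WTV}. That inequality concerns two
Gaussian sources, each described by one message. Applying it to every
link of a chain does not suffice, because the resulting bound does not
express the fact that a silent terminal cannot contribute a negative
amount of information. We prove (Theorem~2) that the same inequality
holds between {\em any two} terminals of the chain, whatever the
terminals between them say. Like the proof in \cite{WC} for two
sources, ours uses Fisher information and mean squared error along a
continuous path. The new ingredients are an embedding of the chain in
a Brownian motion, a minimum principle over auxiliary side
information, and a Cram\'er--Rao type bound that is unaffected by the
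intermediate messages.

The forward part splits the description made by each terminal into
thin layers, each of which can be recovered by an interval of
terminals. Staggering the layers over time makes them behave like
independent keys shared by these intervals. Such keys can be chained
by modulo-two sums, in the manner of \cite{PIN}.

The paper is organized as follows. Section~\ref{sec:problem}
formulates the problem. Section~\ref{sec:four} describes the solution
for a four-terminal system, which already shows the need for several
speakers. Section~\ref{sec:ineq} presents the extremal inequality and
its consequences, and Section~\ref{sec:general} gives the general
results. Section~\ref{sec:concl} concludes. The proofs of Theorems~2
and~3 are in the appendices.

{\bf Notation:} Logarithms are natural. Blocks of $n$ samples are in
boldface, as are vectors of parameters. We write $X_i^j$ for
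$(X_i,\ldots,X_j)$, $X^j$ for $X_1^j$, and $(x)_+$ for
$\max\{x,0\}$. The set of nonnegative reals is $\mathbb R_+$.

\section{Problem formulation}\label{sec:problem}

\subsection{Statistical model for $m$ correlated sources}

Let $m\ge2$ and let $X=(X_1,\ldots,X_m)$ be a zero-mean Gaussian
vector with unit variances and covariance matrix $\Sigma$, such that
$X_1-X_2-\cdots-X_m$ is a Markov chain. Put $\rho_k=E[X_kX_{k+1}]$ and
assume $0<|\rho_k|<1$. After changing signs we may take $\rho_k>0$.
The correlation of $X_i$ and $X_j$ is then
$\rho_{ij}=\rho_{ji}=\rho_i\cdots\rho_{j-1}$ for $i<j$, and
$\rho_{ii}=1$. Terminal $v$ observes the block $\bX_v$ formed by the
$v$-th components of $n$ independent copies of $X$, and
$\bX=(\bX_1,\ldots,\bX_m)$. One may think of sensors along a line that
sample a common field.

We call the pair $\{k,k+1\}$ {\em link} $k$. The end of link $k$ that
is farther from terminal $v$ is
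\[
\far(v,k)=k+1\ \text{ if } v\le k,\qquad \far(v,k)=k\ \text{ if } v>k.
\]

\subsection{Interactive transcripts}

Terminal $v$ has private randomness $M_v$, and $M_1,\ldots,M_m,\bX$
are independent. A {\em transcript} is a sequence
$U=(U_1,\ldots,U_N)$ of finite-valued random variables in which $U_l$
is a function of $(\bX_{v_l},M_{v_l},U^{l-1})$. The length $N$ and
the speakers $v_1,\ldots,v_N$ are arbitrary and may depend on $n$.

Given $\bX=\bx$, the values of $(M_1,\ldots,M_m)$ that produce a given
initial segment of $U$ form a product set. Hence $U_l$ is drawn from
a kernel $w_l(u_l|u^{l-1},\bx_{v_l})$, and
\begin{equation}\label{eq:product}
P(U=u\,|\,\bX=\bx)=\prod_{v=1}^m f_v(u,\bx_v),\qquad
f_v=\prod_{l:\,v_l=v}w_l .
\end{equation}
It follows that $\bX_1-\cdots-\bX_m$ is still a Markov chain given
$U$. Expanding the joint entropy with and without conditioning on $U$
gives, for $v_1'<\cdots<v_p'$ with $p\ge2$,
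\begin{equation}\label{eq:split}
I\big(U;\bX_{v_1'}^{v_p'}\big)=\sum_{l=1}^{p-1}
I\big(U;\bX_{v_l'}^{v_{l+1}'}\big)-\sum_{l=2}^{p-1}I(U;\bX_{v_l'}).
\end{equation}

We put $\iota_v(U)=\frac1nI(U;\bX_v)$, and we measure the correlation
that $U$ removes from link $k$ by
\begin{align}
n\Delta_k(U)&=I(\bX_k;\bX_{k+1})-I(\bX_k;\bX_{k+1}|U)\nonumber\\
&=I(U;\bX_k)+I(U;\bX_{k+1})-I(U;\bX_k,\bX_{k+1}).\label{eq:Delta}
\end{align}
By the Markov property, $\bX_k$ and $\bX_{k+1}$ may be replaced here
by $\bX^k$ and $\bX_{k+1}^m$. Make this replacement and expand by the
chain rule. For each $U_l$, the term of the speaker's own side cancels
the joint term, which leaves
\begin{equation}\label{eq:increments}
n\Delta_k(U)=\sum_{l=1}^N I\big(U_l;\bX_{\far(v_l,k)}\,\big|\,U^{l-1}\big).
\end{equation}

\subsection{Operational rate tradeoff}

A protocol consists of a public transcript $F=(F_1,\ldots,F_N)$ with
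alphabets $\mathcal F_l$, and of keys $K_v$ in a finite set
$\mathcal K$, where $K_v$ is a function of $(\bX_v,M_v,F)$. A pair
$(R,\kappa)$ is {\em admissible} if for each $\epsilon>0$ and each
large enough $n$ some protocol satisfies
\begin{gather}
\frac1n\sum_l\log|\mathcal F_l|\le R+\epsilon,\qquad
\frac1n\log|\mathcal K|\ge\kappa-\epsilon,\label{eq:adm1}\\
P(K_1=\cdots=K_m)\ge1-\epsilon,\qquad
\log|\mathcal K|-H(K_1|F)\le n\epsilon.\label{eq:adm2}
\end{gather}
The key capacity $C(R)$ is the largest $\kappa$ for which $(R,\kappa)$
is admissible. The smallest $R$ for which $(R,\kappa)$ is admissible is
denoted by $R(\kappa)$.

\section{Results for a four-terminal system}\label{sec:four}

Three functions occur throughout. For $0<\rho<1$ and $x\ge0$ let
\[
d_\rho(x)=-\tfrac12\log\big(1-\rho^2+\rho^2e^{-2x}\big).
\]
This function is increasing and concave, with $d_\rho(0)=0$ and
$0<d_\rho'\le\rho^2$. Let $\lambda_\rho$ be the inverse of $d_\rho$,
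and let $\psi_\rho$ be the inverse of $x\mapsto x+d_\rho(x)$.
Explicitly, for $0\le\kappa<-\frac12\log(1-\rho^2)$ and $t\ge0$,
\[
\lambda_\rho(\kappa)=\frac12\log\frac{\rho^2}{e^{-2\kappa}-1+\rho^2},\qquad
\psi_\rho(t)=\frac12\log
\frac{1-\rho^2+\sqrt{(1-\rho^2)^2+4\rho^2e^{-2t}}}{2e^{-2t}} .
\]
The function $\psi_\rho$ is convex and $\frac12<\psi_\rho'<1$. In
particular $t-\psi_\rho(t)=d_\rho(\psi_\rho(t))$ is increasing.

For $m=2$ our general formula reduces to
$R(\kappa)=\lambda_{\rho_1}(\kappa)-\kappa$, which is the one-way
tradeoff of \cite{WO}. For $m=3$ the middle terminal can serve both
neighbors with one message, so the tradeoff is that of the weaker
link. A new phenomenon appears at $m=4$.

\stmt{Theorem~1}{Two weak links joined by a strong link} Let $m=4$,
$\rho_1=\rho_3=\rho$ and $\rho_2=\varrho\ge\rho$. For
$0\le\kappa<-\frac12\log(1-\rho^2)$,
\[
R(\kappa)=\psi_\varrho\big(2\lambda_\rho(\kappa)\big)-\kappa .
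\]

The proof is at the end of Section~\ref{sec:general}. The formula has
the following interpretation. The two middle terminals quantize their
sources equally finely, and the outer terminals stay silent. The
common randomness so created has rate
$\psi_\varrho(2\lambda_\rho(\kappa))$. A part of rate $\kappa$ stays
secret and the rest is disclosed. Terminal~1 is better placed to
recover the quantization of $\bX_2$, and terminal~4 that of $\bX_3$.
Messages that combine the two quantizations let each outer terminal
use its own advantage.

A single speaker cannot do as well. Every terminal has correlation at
most $\varrho\rho$ with one of the two outer terminals. By the
two-terminal formula, a lone speaker needs discussion rate at least
$\lambda_{\varrho\rho}(\kappa)-\kappa$, and cannot produce the key at
all where this is undefined. Since
$d_{\varrho\rho}=d_\rho\circ d_\varrho$, the number
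$x=\lambda_{\varrho\rho}(\kappa)$ satisfies
$d_\varrho(x)=\lambda_\rho(\kappa)$. For $\kappa>0$ this gives
$x+d_\varrho(x)>2\lambda_\rho(\kappa)$, so that
$x-\kappa>R(\kappa)$.

\section{An extremal inequality for Gauss--Markov chains}\label{sec:ineq}

\subsection{The inequality}

\stmt{Theorem~2}{Segment inequality} For every $n$, every transcript
$U$ and all $i<j$,
\begin{equation}\label{eq:segment}
\frac1nI(U;\bX_i^j)\ \ge\ \psi_{\rho_{ij}}\big(\iota_i(U)+\iota_j(U)\big).
\end{equation}

When $j=i+1$ and $U$ consists of one description of each source,
(\ref{eq:segment}) is the inequality of \cite{CJ}. Theorem~2 says that
neither interaction nor the help of the intermediate terminals is a
cheaper way to inform about the two ends. The proof is in
Appendix~\ref{app:segment}.

\subsection{Gaussian test channels}

For $\bb\in\mathbb R_+^m$ let $G_v=\sqrt{b_v}\,X_v+Z_v$, where the
$Z_v$ are independent standard Gaussian variables, independent of $X$.
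Given $G=(G_1,\ldots,G_m)$, the source has covariance
$D=(\Sigma^{-1}+\diag\bb)^{-1}$. Define
\begin{align*}
\Gamma(\bb)&=I(X;G)=\tfrac12\log\det(I+\Sigma\diag\bb),\\
\iota_v(\bb)&=I(X_v;G)=-\tfrac12\log D_{vv},\\
\Delta_k(\bb)&=I(X_k;X_{k+1})-I(X_k;X_{k+1}|G).
\end{align*}
Quantizing each $G_v$ gives a transcript with $n=1$, whose mutual
informations with the sources converge to those of $G$ as the
quantizers are refined. So (\ref{eq:split}), (\ref{eq:Delta}) and
(\ref{eq:segment}) hold for $G$ too.

Suppose that $b_v=0$ for $i<v<j$, and write $\rho=\rho_{ij}$ and
$x=I(G;X_i,X_j)=I(G;X_i^j)$. The likelihood of $G$ given $(X_i,X_j)$
is a function of $X_i$ times a function of $X_j$. Hence conditioning
on $G$ does not change the off-diagonal entry $-\rho/(1-\rho^2)$ of
the inverse covariance of $(X_i,X_j)$. The conditional covariance has
determinant $(1-\rho^2)e^{-2x}$, so $D_{ij}=\rho e^{-2x}$ and
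$D_{ii}D_{jj}=(1-\rho^2)e^{-2x}+\rho^2e^{-4x}$. That is,
\begin{equation}\label{eq:equality}
I(G;X_i^j)=\psi_{\rho_{ij}}\big(\iota_i(\bb)+\iota_j(\bb)\big)
\qquad\text{if $b_v=0$ for $i<v<j$.}
\end{equation}
Thus Theorem~2 is sharp. Taking $j=i+1$ shows that, for every $\bb$,
\begin{equation}\label{eq:DeltaG}
\Delta_k(\bb)=t-\psi_{\rho_k}(t)=d_{\rho_k}\big(I(G;X_k,X_{k+1})\big),
\qquad t=\iota_k(\bb)+\iota_{k+1}(\bb).
\end{equation}

\subsection{Gaussian replacement}

For $\bi\in\mathbb R_+^m$ and a set of terminals
$S=\{v_1<\cdots<v_p\}$ with $p\ge2$, let
\[
\Psi_S(\bi)=\sum_{l=1}^{p-1}\psi_{\rho_{v_lv_{l+1}}}
\big(\iota_{v_l}+\iota_{v_{l+1}}\big)-\sum_{l=2}^{p-1}\iota_{v_l}.
\]
Put $\Psi_{\{v\}}(\bi)=\iota_v$, $\Psi_\emptyset=0$ and
$\Psi=\max_S\Psi_S$. The function $\Psi$ is convex. It is
nondecreasing in each coordinate because $\psi_\rho'>\frac12$. It can
be evaluated by dynamic programming in $O(m^2)$ steps.

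\stmt{Corollary~2.1}{Gaussian test channels dominate all transcripts}

\noindent(i) Every transcript satisfies
$\frac1nI(U;\bX)\ge\Psi(\bi(U))$. Likewise
$\Gamma(\bb)\ge\Psi(\bi(\bb))$ for all $\bb$.

\noindent(ii) For every $\bi\in\mathbb R_+^m$ there is a $\bb$ with
$\Gamma(\bb)=\Psi(\bi)$ and $\iota_v(\bb)\ge\iota_v$ for all $v$.

\noindent(iii) For every transcript $U$ there is a $\bb$ with
$\Gamma(\bb)\le\frac1nI(U;\bX)$ and $\Delta_k(\bb)\ge\Delta_k(U)$ for
all $k$.

\pf For (i), apply (\ref{eq:split}) to the points of $S$ and bound
each segment by Theorem~2.

For (ii), let $\bb$ minimize
\[
\sum_v b_ve^{-2\iota_v}-\log\det(\Sigma^{-1}+\diag\bb)
\]
over $\mathbb R_+^m$. A minimizer exists since the function tends to
infinity with $\bb$. Its derivative in $b_v$ is
$e^{-2\iota_v}-D_{vv}$. Therefore $\iota_v(\bb)\ge\iota_v$ for all
$v$, with equality on $S=\{v:b_v>0\}$. Only the sources in $S$ are
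measured, so (\ref{eq:split}) and (\ref{eq:equality}) give
$\Gamma(\bb)=\Psi_S(\bi)$. This is also clear if $|S|\le1$. By
monotonicity and (i),
\[
\Gamma(\bb)=\Psi_S(\bi)\le\Psi(\bi)\le\Psi(\bi(\bb))\le\Gamma(\bb).
\]

For (iii), apply (ii) to $\bi(U)$. The rate bound follows from (i).
With $t=\iota_k(U)+\iota_{k+1}(U)$, Theorem~2 and (\ref{eq:Delta})
give $\Delta_k(U)\le t-\psi_{\rho_k}(t)$. The right side increases
with $t$, so it is at most $\Delta_k(\bb)$ by (\ref{eq:DeltaG}). \eop

Corollary~2.1 also settles a source coding problem. Under logarithmic
loss \cite{CW}, $m$ separate encoders describe
$\bX_1,\ldots,\bX_m$ to a decoder, which outputs a density $q_v$ for
each $\bX_v$ and incurs the loss $-\frac1nE\log q_v(\bX_v)$. The case
of two encoders is treated in \cite{CW,CJ}.

\stmt{Corollary~2.2}{Sum-rate under logarithmic loss} Let
$\bi\in\mathbb R_+^m$. The minimum sum-rate that achieves the losses
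$\frac12\log(2\pi e)-\iota_v$, $v=1,\ldots,m$, is $\Psi(\bi)$.

\pf The messages form a transcript $U$, and the loss of source $v$ is
at least $\frac1nh(\bX_v|U)=\frac12\log(2\pi e)-\iota_v(U)$. The
converse follows from Corollary~2.1(i) and the monotonicity and
continuity of $\Psi$. For the forward part, take $\bb$ from
Corollary~2.1(ii). Berger--Tung coding \cite{Berger,Tung} with the
test channels $G_v$ attains the mean squared errors $D_{vv}$ at
sum-rate $\Gamma(\bb)$. The decoder outputs the Gaussian density with
covariance $D_{vv}I$ centered at its estimate. \eop

\section{General results}\label{sec:general}

\stmt{Theorem~3}{Key capacity of a Gauss--Markov chain} For every
$m\ge2$ and $R\ge0$,
\begin{equation}\label{eq:capacity}
C(R)=\max\Big\{\min_k\Delta_k(\bb)\ :\ \bb\in\mathbb R_+^m,\ \
\Gamma(\bb)-\min_k\Delta_k(\bb)\le R\Big\}.
\end{equation}

The maximum is attained, because $\Delta_k(\bb)\le I(X_k;X_{k+1})$ and
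$\Gamma(\bb)\ge\frac12\log(1+b_v)$ make the feasible set compact. The
forward and converse parts are proved in
Appendices~\ref{app:forward} and~\ref{app:converse}.

In words, the terminals create common randomness of rate
$\Gamma(\bb)$. The part that can stay secret is the least correlation
removed from any link, and everything else must be disclosed. As
$R\to\infty$ the capacity tends to $\min_kI(X_k;X_{k+1})$, in
agreement with \cite{CN04,NN}.

Theorem~3 also covers the case in which only a set $\mathcal A$ of at
least two terminals needs the key and the others are helpers. If
$1,m\in\mathcal A$ the answer is unchanged, since the converse uses
only $K_1$ and $K_m$. In general one deletes the terminals outside the
interval $[\min\mathcal A,\max\mathcal A]$. By the Markov property,
the two ends of this interval can simulate them with private
randomness.

\stmt{Corollary~3.1}{Convex program} For
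$0\le\kappa<\min_kI(X_k;X_{k+1})$,
\begin{equation}\label{eq:convex}
R(\kappa)=\min\Big\{\Psi(\bi)\ :\ \bi\in\mathbb R_+^m,\ \
\iota_k+\iota_{k+1}\ge\kappa+\lambda_{\rho_k}(\kappa)
\text{ for all }k\Big\}-\kappa .
\end{equation}

\pf We have
\[
\Gamma(\bb)-\Delta_k(\bb)=I(G;X^k|X_{k+1}^m)+I(G;X_{k+1}^m|X^k).
\]
This does not increase when $\bb$ is scaled down, since scaling down
degrades $G$. So any $\bb$ with $\min_k\Delta_k(\bb)>\kappa$ can be
scaled until equality holds, at no cost in discussion. Theorem~3 then
gives
$R(\kappa)=\min\{\Gamma(\bb):\min_k\Delta_k(\bb)\ge\kappa\}-\kappa$.
By (\ref{eq:DeltaG}), $\Delta_k(\bb)\ge\kappa$ if and only if
$\iota_k(\bb)+\iota_{k+1}(\bb)\ge\kappa+\lambda_{\rho_k}(\kappa)$.
Now apply parts (i) and (ii) of Corollary~2.1. \eop

\stmt{Corollary~3.2}{Key per unit of discussion} Let $\gamma$ be the
value of the game in which a maximizer chooses a terminal $v$, a
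minimizer chooses a link $k$, and the payoff is
$\rho_{v,\far(v,k)}^2$. That is,
\[
\gamma=\max_p\,\min_k\ \sum_vp_v\,\rho_{v,\far(v,k)}^2 ,
\]
where $p$ ranges over probability vectors. Then
$\lim_{R\downarrow0}C(R)/R=\gamma/(1-\gamma)$.

\pf By (\ref{eq:DeltaG}), $\Delta_k(\bb)\le\rho_k^2\Gamma(\bb)$.
Hence the feasible set in (\ref{eq:capacity}) shrinks to $\bb=0$ as
$R\downarrow0$. Near zero,
\[
\Gamma(\bb)=\tfrac12\sum_vb_v+O(|\bb|^2),\qquad
\Delta_k(\bb)=\tfrac12\sum_vb_v\rho_{v,\far(v,k)}^2+O(|\bb|^2).
\]
Substitute these in (\ref{eq:capacity}) with $p=\bb/\sum_vb_v$. \eop

\noindent{\em Proof of Theorem~1:} Write
$\lambda=\lambda_\rho(\kappa)$. Take $b_1=b_4=0$, and choose $b_2=b_3$
so that $\iota_2(\bb)=\iota_3(\bb)=\lambda$. By (\ref{eq:equality}),
$\Gamma(\bb)=\psi_\varrho(2\lambda)\ge\lambda$. By (\ref{eq:DeltaG}),
$\Delta_1(\bb)=\Delta_3(\bb)=d_\rho(\lambda)=\kappa$ and
$\Delta_2(\bb)=d_\varrho(\Gamma(\bb))\ge\kappa$. Theorem~3 gives
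$R(\kappa)\le\psi_\varrho(2\lambda)-\kappa$.

Conversely, let $\bi$ be feasible in (\ref{eq:convex}) and put
$t=\iota_2+\iota_3$. If $t\ge2\lambda$, then
$\Psi(\bi)\ge\Psi_{\{2,3\}}(\bi)\ge\psi_\varrho(2\lambda)$. If
$t<2\lambda$, we use $\psi_\rho(\kappa+\lambda)=\lambda$ and the
monotonicity of $t-\psi_\varrho(t)$ to get
\[
\Psi(\bi)\ge\Psi_{\{1,2,3,4\}}(\bi)\ge2\lambda+\psi_\varrho(t)-t
\ge\psi_\varrho(2\lambda).
\]
Corollary~3.1 completes the proof. \eop

\section{Concluding remarks}\label{sec:concl}

We have found the exact tradeoff between key rate and total discussion
rate for Gauss--Markov chains under unrestricted interaction. Each
terminal needs to quantize its source only once, through a Gaussian
test channel, and further interaction serves only to distribute the
quantizations. The proof uses the chain structure in an essential
way: after a choice of speakers, each silent stretch has at most two
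speaking neighbors. In a tree with branch points there can be more,
and we have not determined the tradeoff there. We have also not
treated separate rate limits for the terminals, or an eavesdropper
with a correlated source.

\appendices
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Theorem~2 proof}\label{app:segment}

\subsection{Brownian embedding}

Replace each kernel $w_l$ by its mixture with the uniform law, with
weight $\epsilon$ on the latter. As $\epsilon\to0$ the probabilities
(\ref{eq:product}) converge uniformly, so the mutual informations in
(\ref{eq:segment}) converge. We may therefore assume that all the
factors $f_v$ are bounded away from zero. Integrating out the sources
outside $[i,j]$ changes only the factors $f_i$ and $f_j$.

Let $p=j-i$ and $s_k=\rho_{i,i+k}^{-2}-1$, so that
$0=s_0<s_1<\cdots<s_p$. Let $W_0\sim\mathcal N(0,I_n)$, and let
$W_s-W_0$ be an independent standard Brownian motion in $\mathbb R^n$.
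We realize the sources as $\bX_{i+k}=W_{s_k}/\sqrt{1+s_k}$. For
$\tau\ge0$ let $Y=\sqrt\tau\,W_0+Z$, with $Z$ an independent standard
Gaussian vector. After renaming the factors,
\begin{equation}\label{eq:normal}
P(U=u\,|\,W,Z)=\prod_{k=0}^p f_k(u,W_{s_k}),\qquad
\sum_u\prod_{k=0}^pf_k(u,x_k)=1\ \text{ for all }x_0,\ldots,x_p,
\end{equation}
where the $f_k$ are bounded above and bounded away from zero.

Write $\mathsf N(\cdot|\cdot)=\frac1{2\pi e}\exp(\frac2nh(\cdot|\cdot))$
for conditional entropy power. For $0\le s\le s_p$ define
\begin{gather*}
r(s)=\tfrac2nI(U;W_{[0,s]}|W_0),\\
A=e^{r(s)}\,\mathsf N(W_s|U,Y),\qquad
B=e^{-r(s)}\,\mathsf N(W_0|U,Y),\qquad
\Phi(s,\tau)=A-B .
\end{gather*}
We shall prove that
\begin{equation}\label{eq:goal}
\Phi(s_p,0)\ge s_p .
\end{equation}
This implies the theorem. Indeed, put $x=\frac1nI(U;\bX_i^j)$ and
$\rho=\rho_{ij}$. Then $r(s_p)=2(x-\iota_i)$,
$\mathsf N(W_0|U)=e^{-2\iota_i}$ and
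$\mathsf N(W_{s_p}|U)=\rho^{-2}e^{-2\iota_j}$. So (\ref{eq:goal})
reads
\[
e^{-2(\iota_i+\iota_j)}\ge e^{-2x}\big(1-\rho^2+\rho^2e^{-2x}\big),
\]
that is, $\iota_i+\iota_j\le x+d_\rho(x)$. This is
(\ref{eq:segment}).

The function $\Phi$ is continuous on $[0,s_p]\times[0,\infty)$. To see
this, note that all the mutual informations involved are entropies of
conditional laws of the finite variable $U$. It suffices that these
laws be continuous in $L^2$ as functions of $(s,\tau)$. This is clear
if the first expression in (\ref{eq:normal}) is replaced by a bounded
continuous function of $(W_{s_0},\ldots,W_{s_p})$, since conditional
expectations are then Gaussian integrals with continuous parameters.
The general case follows by approximation in $L^2$.

\subsection{Scores and derivatives}

For random vectors write $\langle a,b\rangle=\frac1nE[a\cdot b]$ and
$\|a\|^2=\langle a,a\rangle$. Fix $s\in(s_k,s_{k+1})$. Let
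$\mathsf F(u)$ be the product of the factors in (\ref{eq:normal}) with
index at most $k$, and $\mathsf G(u)$ the product of the others.
Define, under the Gaussian law of $(W,Z)$,
\begin{align*}
\mathsf F_s(u,x,y)&=E[\mathsf F(u)\,|\,W_s=x,Y=y],\\
\mathsf F_s^\circ(u,x,z)&=E[\mathsf F(u)\,|\,W_s=x,W_0=z],\\
\mathsf G_s(u,x)&=E[\mathsf G(u)\,|\,W_s=x].
\end{align*}
These functions are bounded away from zero. They are Gaussian
integrals of bounded functions, so they are smooth in $(s,x)$, and
their $x$-derivatives are bounded locally uniformly in $s$. The law of
$U$ given $(W_s,Y)$ is $\mathsf F_s\mathsf G_s$, and given
$(W_s,W_0,Y)$ it is $\mathsf F_s^\circ\mathsf G_s$. Let $\phi$,
$\phi^\circ$ and $g$ be the gradients in $x$ of $\log\mathsf F_s$,
$\log\mathsf F^\circ_s$ and $\log\mathsf G_s$, evaluated at
$(U,W_s,Y,W_0)$.

Integrating the second identity in (\ref{eq:normal}) shows that
\[
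\sum_u\mathsf F_s(u,x,y)\,\mathsf G_s(u,x')=1\qquad\text{for all }x,x',y.
\]
Differentiate in $x$, in $x'$, and in both, and set $x'=x$. This shows
that $\phi$ and $g$ have mean zero given $(W_s,Y)$, and that
$\langle\phi,g\rangle=0$. In the same way, $\phi^\circ$ and $g$ have
mean zero given $(W_s,W_0)$, and $\langle\phi^\circ,g\rangle=0$.

Given $Y$, the vector $W_s$ is Gaussian with some mean $\mu$ and
covariance $\nu I$, where $\nu=s+1/(1+\tau)$. The scores (gradients of
the log-densities) of $W_s$ given $(U,Y)$ and given $(U,Y,W_0)$ are
therefore
\[
\sigma=\phi+g-\frac{W_s-\mu}{\nu},\qquad
\sigma^\circ=\phi^\circ+g-\frac{W_s-W_0}{s}.
\]
Put $j_L=1/\nu+\|\phi\|^2$ and $j_R=\|g\|^2$. The orthogonality
relations give
\begin{equation}\label{eq:fisher}
J:=\|\sigma\|^2=j_L+j_R,\qquad
\|\sigma^\circ\|^2=\frac1s+\|\phi^\circ\|^2+j_R .
\end{equation}
Finally, define the mean squared errors
\[
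e_0=\|W_0-E[W_0|U,Y]\|^2,\qquad e_1=\|W_0-E[W_0|U,Y,W_s]\|^2>0 .
\]

\stmt{Lemma~1}{Derivatives} For $s\in(s_k,s_{k+1})$ we have $r'=j_R$
and
\begin{equation}\label{eq:derivs}
\partial_s\Phi=Aj_L+Bj_R,\qquad
\partial_\tau\Phi=Be_0-A(e_0-e_1).
\end{equation}
At $\tau=0$ the second derivative is taken from the right.

\pf Under the Gaussian law, $\mathsf F(u)\mathsf G_s(u,W_s)$ is a
bounded martingale in $s$. It is the probability of $u$ given
$W_{[0,s]}$. It\^o's formula for $t\log t$, summed over $u$, gives
\[
\tfrac{d}{ds}I(U;W_{[0,s]})=\tfrac n2\|g\|^2 ,
\]
so $r'=j_R$. Given $Y$, the time reversal of $W$ is a diffusion with
linear drift and unit diffusion coefficient, and
$\mathsf F_s(u,W_s,Y)\mathsf G(u)$ is a martingale for it. Hence
\[
\tfrac{d}{ds}I(U;W_{[s,s_p]},Y)=-\tfrac n2\|\phi\|^2 .
\]
The product form of the conditional laws of $U$ implies
\[
I(U;W_s,Y)=I(U;W_{[0,s]})+I(U;W_{[s,s_p]},Y)-I(U;W).
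\]
Since $h(W_s|U,Y)=h(W_s|Y)-I(U;W_s,Y)+I(U;Y)$, we obtain
$\partial_s\log\mathsf N(W_s|U,Y)=j_L-j_R$. Thus $\partial_sA=Aj_L$
and $\partial_sB=-Bj_R$.

The relation between mutual information and mean squared error
\cite{GSV} gives $\partial_\tau I(W_0;Y|U)=\frac n2e_0$ and
$\partial_\tau I(W_0;Y|U,W_s)=\frac n2e_1$. The difference of these
two informations is $I(W_s;Y|U)$. So $\partial_\tau B=-Be_0$ and
$\partial_\tau A=-A(e_0-e_1)$. \eop

The next lemma is where the intermediate terminals are handled. They
enter through $\phi^\circ$, which disappears on completing a square.

\stmt{Lemma~2}{A Cram\'er--Rao type bound} For $s\in(s_k,s_{k+1})$,
\begin{equation}\label{eq:CR}
(e_0-e_1)\,J\ \ge\ e_1\Big(\frac1s-j_L\Big).
\end{equation}

\pf Let $\Pi$ denote conditional expectation given $(U,Y,W_s)$. Then
$\Pi\sigma^\circ=\sigma$. Put
\[
a=(1-\Pi)W_0/s,\qquad c=(1-\Pi)\phi^\circ ,
\]
so that $\sigma^\circ-\sigma=a+c$ and $s^2\|a\|^2=e_1$. By
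(\ref{eq:fisher}),
\[
\|a+c\|^2=\|\sigma^\circ\|^2-\|\sigma\|^2=\frac1s+\|\phi^\circ\|^2-j_L .
\]
As $\|c\|\le\|\phi^\circ\|$, this gives
$\frac1s-j_L\le\|a\|^2+2\langle a,c\rangle$. Multiplying by $\|a\|^2$
and completing the square,
\begin{equation}\label{eq:square}
\|a\|^2\Big(\frac1s-j_L\Big)\le\big(\|a\|^2+\langle a,c\rangle\big)^2
=\langle a,a+c\rangle^2 .
\end{equation}
A score has conditional mean zero. Therefore
$\langle W_0,\sigma^\circ\rangle=0$ and
\[
\big\langle\Pi W_0-E[W_0|U,Y],\,\sigma\big\rangle=\langle W_0,\sigma\rangle
=-\langle W_0,a+c\rangle=-s\langle a,a+c\rangle .
\]
The first vector on the left has squared norm $e_0-e_1$. By the
Cauchy--Schwarz inequality, $(e_0-e_1)J\ge s^2\langle a,a+c\rangle^2$.
Now use (\ref{eq:square}). \eop

The two lemmas yield the following implication for
$s\in(s_k,s_{k+1})$:
\begin{equation}\label{eq:key}
\partial_\tau\Phi\ge0\quad\Longrightarrow\quad
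\partial_s\Phi\ge\Phi/s .
\end{equation}
If $\Phi\le0$ this is immediate, since $\partial_s\Phi\ge0$. Suppose
$\Phi>0$. The hypothesis says that $\Phi\,(e_0-e_1)\le Be_1$. Multiply
by $J$, apply (\ref{eq:CR}) and divide by $e_1$ to get
$\Phi\,(1/s-j_L)\le BJ$. Hence
\[
\Phi/s\le(A-B)j_L+B(j_L+j_R)=\partial_s\Phi .
\]

\subsection{Boundary estimates}

Stam's inequality \cite{Stam} states that the product of the entropy
power and the Fisher information per dimension is at least one. With
Jensen's inequality it gives $\mathsf N(W_s|U,Y)\,J\ge1$, and so
$AJ\ge1$. For $0<s<s_1$, Lemma~1 now yields
\[
\partial_s\big(e^r\Phi\big)=e^r\big(Aj_L+Bj_R+(A-B)j_R\big)=e^rAJ\ge1 .
\]
Since $\Phi(0,\tau)=0$,
\begin{equation}\label{eq:smalls}
\Phi(s,\tau)\ge s\,e^{-r(s)}\qquad\text{for }0<s<s_1\text{ and all }\tau.
\end{equation}

Next, $Y$ is independent of $(U,W_s)$ given $W_0$. So for every $s>0$,
\[
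\mathsf N(W_s|U,Y)\ge\mathsf N(W_s|U,W_0)
=s\,e^{-\frac2nI(U;W_s|W_0)}\ge s\,e^{-r(s)} .
\]
Thus $A\ge s$. Also $B\le\mathsf N(W_0|Y)=1/(1+\tau)$. Therefore
\begin{equation}\label{eq:largetau}
\Phi(s,\tau)\ge s-\frac1{1+\tau}\qquad\text{for all }s,\tau .
\end{equation}

\subsection{Minimum principle}

Fix $0<\theta<1$. Since $r(s)\to0$ as $s\downarrow0$, we can choose
$s_*\in(0,s_1)$ with $e^{-r(s_*)}\ge\theta$. Then choose $\tau_*$ with
$1/(s_*(1+\tau_*))<1-\theta$. The function
\[
\ell(s)=\min_{0\le\tau\le\tau_*}\Phi(s,\tau)/s
\]
is continuous on $[s_*,s_p]$, and $\ell(s_*)\ge\theta$ by
(\ref{eq:smalls}).

Suppose that $\ell(s_p)<\theta$, and let $\bar s$ be the last point at
which $\ell\ge\theta$. Take $s\in(\bar s,s_p)$ different from all the
$s_k$, and let $\hat\tau$ attain the minimum at $s$. By
(\ref{eq:largetau}), $\Phi(s,\tau_*)/s>\theta$, so
$\hat\tau<\tau_*$. Hence $\partial_\tau\Phi(s,\hat\tau)\ge0$. For
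$s'<s$ we have $\ell(s')\le\Phi(s',\hat\tau)/s'$, and so
(\ref{eq:key}) gives
\[
\liminf_{s'\uparrow s}\frac{\ell(s)-\ell(s')}{s-s'}
\ge\partial_s\Big(\frac{\Phi}{s}\Big)(s,\hat\tau)\ge0 .
\]
A continuous function with this property at all but finitely many
points of an interval is nondecreasing there. Thus
$\ell(s_p)\ge\ell(\bar s)\ge\theta$, a contradiction.

We conclude that $\Phi(s_p,0)\ge\theta s_p$ for every $\theta<1$. This
proves (\ref{eq:goal}). \eop

\section{Theorem~3 forward proof}\label{app:forward}

Fix $\bb$ and let $V_v$ be a finite quantization of $G_v$. Then
$V=(V_1,\ldots,V_m)$ is a transcript for $n=1$. Put $\Gamma=I(V;X)$
and $\Delta=\min_k\Delta_k(V)$. We show that
$(\Gamma-\Delta,\Delta)$ is admissible. This suffices, because the
admissible region is closed and the two numbers converge to their
Gaussian values as the quantizers are refined.

Define
\[
a_{v,w}=I(V_v;X_w|V^{v-1}),\qquad a_v=a_{v,v},\qquad
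H_v=H(V_v|V^{v-1}).
\]
Then $H(V_v|X_v)=H_v-a_v$ and $\sum_va_v=\Gamma$. By
(\ref{eq:increments}),
\begin{equation}\label{eq:far}
\sum_va_{v,\far(v,k)}\ge\Delta\qquad\text{for every link }k .
\end{equation}
The sources form a Markov chain given $V^{v-1}$. So $a_{v,w}$ does not
increase as $w$ moves away from $v$ in either direction.

\subsection{Generation of hashes}

We use two standard facts about a uniformly random hash of rate $R_0$
applied to $n$ independent copies of a finite variable $T_0$, in the
presence of $n$ copies of a jointly distributed variable $S_0$; see,
for example, \cite{YAG}.
\begin{itemize}
\item If $R_0>H(T_0|S_0)$, the hashed sequence can be recovered from
the hash and the side information with vanishing probability of error.
\item If $R_0<H(T_0|S_0)$, the hash is asymptotically uniform and
independent of the side information in total variation.
\end{itemize}
Both hold on average over the choice of hash. Both use only the law of
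large numbers for $\log P(T_0|S_0)$, so $S_0$ may be continuous.

Fix $\eta>0$ and put $q_v=(\lfloor a_v/\eta\rfloor-1)_+$. For each $v$,
draw the following independent random hashes of $\bV_v$:
\begin{enumerate}
\item a {\em seed} of rate $(H_v-a_v-\eta)_+$, which is constant if
this rate is zero;
\item $q_v$ {\em layers}, each a string of
$\lfloor n\eta/\log2\rfloor$ bits;
\item a {\em tail} of rate $4\eta$.
\end{enumerate}
For $1\le j\le q_v$ let
\[
\mathcal J_{v,j}=\{w:\ a_v-a_{v,w}\le j\eta\}.
\]
This is an interval of terminals containing $v$. The two facts give
the following properties as $n\to\infty$.

(P1) Suppose a terminal $w$ knows $\bV^{v-1}$ and the seed and tail of
$v$. It can recover $\bV_v$ from all $q_v$ layers, since the total
rate is at least $H_v+\eta$. If $w\in\mathcal J_{v,j}$, the first
$j-1$ layers suffice, since the total rate is then at least
\[
H_v-a_v+(j+2)\eta>H_v-a_{v,w}=H(V_v|V^{v-1},X_w).
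\]

(P2) All the seeds and layers together are asymptotically uniform.
Indeed, those of terminal $v$ are constant or have total rate below
$H_v$, so they are asymptotically uniform and independent of
$\bV^{v-1}$.

(P3) The seeds are asymptotically uniform and independent of $\bX$.
Indeed, the seed of $v$ is constant or has rate below $H(V_v|X_v)$,
and given $\bX$ the seeds are independent, the law of the $v$-th
depending only on $\bX_v$.

We now fix the seeds, as in \cite{YAG}. By (P3), the joint law changes
by $o(1)$ in total variation if we first draw the seeds uniformly and
independently of $\bX$, and then let each terminal $v$ sample $\bV_v$
from its conditional law given $\bX_v$ and its seed. (The sampling is
arbitrary if that seed has conditional probability zero.) By
averaging, there are fixed hashes and fixed seed values for which all
the decoders in (P1) succeed with probability $1-o(1)$, and the layers
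are jointly within $o(1)$ of uniform. These hashes and seeds are made
part of the protocol.

\subsection{Chains of intervals}

Say that an interval {\em covers} a link if it contains both its ends.
The interval $\mathcal J_{v,j}$ covers link $k$ exactly when it
contains $\far(v,k)$. This happens for at least
\[
q_v-\frac{a_v-a_{v,\far(v,k)}}{\eta}\ \ge\ \frac{a_{v,\far(v,k)}}{\eta}-2
\]
values of $j$. There are $Q=\sum_vq_v\le\Gamma/\eta$ intervals in all,
counted with multiplicity. By (\ref{eq:far}), every link is covered by
at least $q=(\lceil\Delta/\eta\rceil-2m)_+$ of them. If $q=0$, then
$\Delta\le2m\eta$ and the empty protocol meets the bounds below. So
assume $q\ge1$.

From these intervals we form $q$ disjoint {\em chains}. A chain is a
sequence of intervals that together contain all the terminals, and in
which consecutive intervals share a terminal. Start each chain with a
different interval covering link~1. On passing from link $k-1$ to link
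$k$, extend each chain whose last interval ends at terminal $k$ by an
unused interval covering link $k$. There are enough of these: at least
$q$ intervals cover link $k$, and any of them already used is the last
interval of a chain that needs no extension.

\subsection{Public discussion}

Use $T\ge Q$ independent blocks of length $n$, and begin by announcing
all the tails. Number the layers of a block $d=1,\ldots,Q$ in the
lexicographic order of $(v,j)$. The discussion proceeds in stages
$t=2,\ldots,T+Q$. Stage $t$ handles layer $d$ of block $t-d$ for every
$d$ with $1\le t-d\le T$, and makes these layers known to all
terminals.

Assume that no decoder errs and that the earlier stages have done
their job. Consider layer $d=(v,j)$ of block $t-d$. All the layers of
this block with a smaller number were handled before stage $t$. By
(P1), every terminal can successively recover $\bV_1,\ldots,\bV_{v-1}$
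for this block. Then every terminal in $\mathcal J_{v,j}$ can recover
$\bV_v$ and compute layer $d$. So at the start of the stage, each layer
to be handled is known throughout its interval.

Call a stage {\em full} if it handles all $Q$ values of $d$. There are
$T+1-Q$ full stages. In a stage that is not full, each layer is
announced by the terminal that created it. This accounts for $Q(Q-1)$
layers in all. In a full stage:
\begin{enumerate}
\item each layer whose interval is in no chain is announced by its
creator;
\item for any two consecutive intervals of a chain, a terminal common
to both announces the modulo-two sum of their layers;
\item the first layer of each chain is appended to the key.
\end{enumerate}
Every terminal knows at least one layer of each chain, so it learns
all of them from the sums. This completes the induction over stages. A
full stage publishes $Q-q$ strings and adds $q$ strings to the key.

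\subsection{Analysis of rates and secrecy}

For fixed $\eta$ and $T$, some decoder errs with probability $o(1)$.
Per source sample, the key rate is at least
\[
(\Delta-2m\eta)(1-Q/T)-o(1).
\]
The discussion rate is at most
\[
(Q-q)\eta+\frac{Q^2\eta}{T}+4m\eta+o(1)\ \le\
\Gamma-\Delta+6m\eta+\frac{Q^2\eta}{T}+o(1).
\]

Let $F'$ be the part of the discussion other than the tails, and let
$\mathcal F'$ be its alphabet. In the absence of errors, $(K_1,F')$ is
an invertible linear function of the $TQ$ layers. Hence it is within
$o(1)$ of uniform in total variation, and
\[
H(K_1,F')\ge\log|\mathcal K|+\log|\mathcal F'|-o(n).
\]
The tails have total rate $4m\eta$, so
\[
H(K_1|F)\ge H(K_1,F')-H(F)\ge\log|\mathcal K|-4m\eta\,nT-o(n).
\]
Given $\epsilon$, choose $\eta$ small, then $T$ large, then $n$ large.
Conditions (\ref{eq:adm1}) and (\ref{eq:adm2}) then hold for the pair
$(\Gamma-\Delta,\Delta)$ at blocklength $nT$. Other large blocklengths
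are handled by ignoring fewer than $T$ samples. \eop

\section{Theorem~3 converse proof}\label{app:converse}

\subsection{Information inequalities}

Let $(R,\kappa)$ be admissible. Fix $0<\epsilon<\frac12$ and take a
protocol satisfying (\ref{eq:adm1}) and (\ref{eq:adm2}) with
$n\epsilon\ge\log2$. Put $\kappa_n=\frac1n\log|\mathcal K|$. The pair
$U=(F,K_1)$ is a transcript whose last speaker is terminal~1, and
\begin{equation}\label{eq:conv1}
\tfrac1nI(U;\bX)\le\tfrac1nH(U)\le R+\epsilon+\kappa_n .
\end{equation}
Given $F$, we have the Markov chain $K_1-\bX_1-\cdots-\bX_m-K_m$. For
every link $k$,
\begin{align}
n\Delta_k(U)&\stackrel{(a)}{\ge}I(K_1;\bX_{k+1}|F)
\stackrel{(b)}{\ge}I(K_1;K_m|F)\nonumber\\
&\stackrel{(c)}{\ge}H(K_1|F)-\log2-\epsilon\log|\mathcal K|
\ \ge\ n\big[(1-\epsilon)\kappa_n-2\epsilon\big].\label{eq:conv2}
\end{align}
Step (a) keeps only the last term of (\ref{eq:increments}). Step (b)
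is data processing, and step (c) is Fano's inequality. Since
$\Delta_k(U)\le I(X_k;X_{k+1})$, inequality (\ref{eq:conv2}) also shows
that $\kappa_n$ is bounded by a constant that depends only on the
source.

\subsection{Gaussian replacement and limits}

Apply Corollary~2.1(iii) to $U$. By (\ref{eq:conv1}) and
(\ref{eq:conv2}), there is a $\bb_\epsilon\in\mathbb R_+^m$ with
\[
\Gamma(\bb_\epsilon)\le R+\kappa_n+\epsilon,\qquad
\min_k\Delta_k(\bb_\epsilon)\ge\kappa_n-O(\epsilon).
\]
Since $\kappa_n\ge\kappa-\epsilon$, it follows that
\[
\Gamma(\bb_\epsilon)-\min_k\Delta_k(\bb_\epsilon)\le R+O(\epsilon),\qquad
\min_k\Delta_k(\bb_\epsilon)\ge\kappa-O(\epsilon).
\]
The vectors $\bb_\epsilon$ are bounded because $\Gamma(\bb_\epsilon)$
is. Any limit point as $\epsilon\downarrow0$ is feasible in
(\ref{eq:capacity}) and has $\min_k\Delta_k\ge\kappa$. \eop

\end{document}
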